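\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Universal Spin Dephasing in Weakly Interacting Spin-Orbit Coupled Fermi Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dephasing of Raman-induced Rabi oscillations is a basic signature of spin-orbit coupling in a Fermi gas. Weak interactions have been regarded as a small correction to it. Here we prove, for the collisionless mean-field equation used to analyze the first experiment, that they control the late-time signal however weak they are. At any Raman coupling, the rescaled envelope converges in the weak-coupling limit to a universal function given by a linear integral equation. For a polarized gas, the $t^{-1/2}$ decay of the ideal gas turns into a beating $t^{-3/2}$ decay, and the resonant atoms acquire a semicircular polarization profile. After a jump of the laser phase, the limiting envelope does not decay at all. In the strong-drive limit the oscillation survives without a jump, for every nonzero interaction strength.
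\end{abstract}

\maketitle

Synthetic spin-orbit (SO) coupling lets ultracold atoms emulate the spin dynamics of electrons in solids, without disorder and with tunable interactions. SO coupled Fermi gases were first realized by Wang {\it et al.} \cite{Wang} and Cheuk {\it et al.} \cite{Cheuk}. One signature reported in Ref.~\cite{Wang} is spin dephasing: atoms of different momenta perform Rabi oscillations at different frequencies, and the total signal fades. Wang {\it et al.} argued that this damping cannot be avoided. They also integrated a mean-field equation numerically and found only a slight frequency shift from interactions. Later numerical work included the trap \cite{Natu} and found undamped oscillations above a critical interaction for Rashba coupling \cite{Radic}. Additional damping by collisions has been observed \cite{Burdick}. Without a drive, exchange interactions are known to rephase the spins \cite{Deutsch,Bromley}. That problem maps onto the integrable dynamics of a BCS superconductor \cite{YTA,YDGF}, and long-lived coherence has been seen to set in at a finite critical interaction \cite{Smale}. The Raman drive destroys this mapping, and to our knowledge the late-time behavior of the driven, interacting gas has not been determined. In this work we determine it in the weak-coupling limit, at arbitrary Raman coupling.

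The mechanism has two ingredients. First, Raman SO coupling involves only one momentum component, so the distribution of Rabi frequencies diverges as an inverse square root at its lower edge. Secondly, the atoms at this edge produce a slowly decaying exchange field, which acts back on them resonantly. Spectral singularities are known to affect BCS dynamics \cite{Collado}, and a continuous drive has been proposed to protect the linear dynamics of spins in a cavity \cite{Cai}. Here the edge leads to a fully nonlinear problem that can be solved exactly.

We consider a uniform gas of density $n$ and set $\hbar=1$. Label the atoms by their Raman detuning $\epsilon=2k_{\rm r}p_x/m+\delta$, where $k_{\rm r}$ is the recoil momentum. Let $\rho(\epsilon)$ be its normalized distribution and ${\bf s}(\epsilon,t)$ the unit Bloch vector. The mean-field equation of Ref.~\cite{Wang} reads
\begin{equation}
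\partial_t{\bf s}={\bf s}\times({\bf h}+\lambda{\bf S}),\qquad {\bf S}=\int\rho\,{\bf s}\,d\epsilon, \label{eom}
\end{equation}
with ${\bf h}=\epsilon\,{\bf e}_1+\Omega\,{\bf e}_3$ and $\lambda=4\pi a_{\rm s}n/m$. Here $\Omega>0$ is the Raman coupling and $a_{\rm s}$ is the scattering length. The axes are $({\bf e}_1,{\bf e}_2,{\bf e}_3)=(\hat z,\hat y,-\hat x)$, so $S_1$ is the population imbalance. For any vector we write $v_\pm=v_1\pm iv_2$. We take $\lambda>0$, since ${\bf s}\to-{\bf s}$ reverses its sign.

We assume that $\rho$ and ${\bf f}=\rho\,{\bf s}(\cdot,0)$ are Schwartz functions and that $\rho_0=\rho(0)>0$. This holds for a polarized gas at any nonzero temperature. The profile ${\bf f}$ may depend on $\lambda$, provided it converges in the Schwartz class as $\lambda\to0$. Let $\boldsymbol\nu$ be the limiting initial spin at $\epsilon=0$, and let $\theta\in(0,\pi)$ be its angle with ${\bf e}_3$. The experiment of Ref.~\cite{Wang} has $\boldsymbol\nu={\bf e}_1$ and $\theta=\pi/2$.

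The static part of the exchange field is ${\bf b}=\lambda\int({\bf f}\cdot{\bf e})\,{\bf e}\,d\epsilon$, with ${\bf e}={\bf h}/|{\bf h}|$. It shifts the resonance, and we write ${\bf h}+{\bf b}=\tilde\epsilon\,{\bf e}_1+\tilde\Omega\,{\bf e}_3=E\,\tilde{\bf e}$, with $\tilde{\bf e}$ a unit vector. The Rabi signal is the precessing part of the total spin,
\begin{equation}
Z(t)=\int\rho\,\big[{\bf s}-({\bf s}\cdot\tilde{\bf e})\,\tilde{\bf e}\big]_+\,d\epsilon .
\end{equation}
The rest of $S_+$ is a slow background. In the ideal gas, stationary phase gives $Z\simeq\nu_+\rho_0\sqrt{2\pi\Omega/t}\;e^{-i\Omega t-i\pi/4}$. Hence $\lambda\int|Z|\,dt$ diverges for any $\lambda\neq0$. It reaches order one at a time $1/\Gamma$, when the signal comes from detunings of order $\epsilon_0$, where
\begin{equation}
\Gamma=2\pi^2\lambda^2\rho_0^2\,\Omega,\qquad \epsilon_0=2\pi\lambda\rho_0\Omega .
\end{equation}

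Our central result describes this time scale. Put $\varphi(t)=\Omega t+\lambda\int_0^tS_3\,dt'$ and $\Delta_\lambda(\tau)=(\lambda/\Gamma)\,e^{i\varphi}Z$ at $t=\tau/\Gamma$. For every $\Omega>0$, every such profile and every $\tau_0<\infty$,
\begin{equation}
\lim_{\lambda\to0}\int_0^{\tau_0}|\Delta_\lambda(\tau)-\Delta(\tau)|\,d\tau=0. \label{main}
\end{equation}
Moreover, the dressed-state polarization ${\bf s}\cdot\tilde{\bf e}$ at $\tilde\epsilon=\epsilon_0k$ converges to $v_3(k,\tau)$. Here $({\bf v},\Delta)$ is the unique solution of the resonant model
\begin{align}
\partial_\tau{\bf v}&={\bf v}\times(k^2{\bf e}_3+\boldsymbol\Delta),\qquad {\bf v}(k,0)=\boldsymbol\nu,\nonumber\\
\Delta&=\lim_{\Lambda\to\infty}\frac1\pi\int\chi(k/\Lambda)\,v_+\,dk , \label{res}
\end{align}
with $\boldsymbol\Delta=({\rm Re}\,\Delta,{\rm Im}\,\Delta,0)$. The function $\chi$ is a smooth cutoff, equal to one on $[-1,1]$ and supported in $[-2,2]$, and the limit is taken in $L^1_{\rm loc}(d\tau)$. Temperature, density and Raman coupling have dropped out. All proofs are given in {\it Methods}.

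The function $\Delta$ is obtained at all times from a linear equation. Let $q=\sqrt{-u}$ with ${\rm Re}\,q>0$, and define $\mu(t)$ by
\begin{equation}
w_0(u)=\frac{-\nu_+}{q-\cos\theta+\sqrt{q^2-2q\cos\theta+1}}=\int_0^\infty\!\mu(t)e^{iut}dt \label{w0}
\end{equation}
for large ${\rm Im}\,u$, on the branch that behaves as $-\nu_+/2q$. On $0<t<\tau$ let $(Kg)(t)=\int_0^{\tau-t}\mu(\tau-t-t')g(t')\,dt'$. Then
\begin{equation}
(1+KK^\dagger)\,\beta(\tau,\cdot)=-\mu(\tau-\cdot),\quad \Delta(\tau)=-2i\beta(\tau,0). \label{GL}
\end{equation}

We first apply this to the polarized gas, $\boldsymbol\nu={\bf e}_1$. Equation (\ref{w0}) gives
\begin{equation}
\mu(t)=e^{-i\pi/4}\,\frac{e^{-it}-1}{2\sqrt\pi\,t^{3/2}} . \label{mu}
\end{equation}
For $\tau\ll1$ we recover the ideal-gas law, $\Delta\simeq e^{-i\pi/4}/\sqrt{\pi\tau}$. For $\tau\to\infty$, however,
\begin{equation}
\Delta(\tau)=\frac{e^{-i\tau/2-i\pi/4}}{\sqrt\pi\,\tau^{3/2}}\left[\sin\Big(\frac\tau2+\frac\pi6\Big)+o(1)\right]. \label{tail}
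\end{equation}
The interaction changes the decay exponent, and the contrast collapses and revives with period $2\pi/\Gamma$. The exponent $3/2$ also occurs in three-dimensional BCS quenches, where the density of states vanishes at the band edge \cite{YDGF}. Here the density of states diverges, and the exponent comes from nonlinear screening. The screening is visible in the momentum-resolved polarization,
\begin{equation}
\lim_{\tau\to\infty}v_3(k,\tau)=\begin{cases}-\sqrt{1-k^2},&|k|\le1,\\ 0,&|k|>1.\end{cases} \label{semi}
\end{equation}
In the ideal gas, resonant atoms remain in an equal superposition of the two dressed states. Arbitrarily weak repulsion moves the atoms at the center of the resonance completely into the upper one, and attraction moves them into the lower one.

Next we vary the initial angle. The polarized gas turns out to lie exactly at a dynamical phase transition:
\begin{align}
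|\Delta(\tau)|&=O(\tau^{-3/2}), &&\theta\ge\pi/2, \label{decay}\\
\limsup_{\tau\to\infty}|\Delta(\tau)|&\ge\sin2\theta>0, &&\theta<\pi/2. \label{persist}
\end{align}
On the second side the limiting oscillation is undamped, with an amplitude $|Z|$ that recurrently reaches $2\pi^2\lambda\rho_0^2\Omega\sin2\theta$. This side is easy to prepare. Drive the polarized gas for a time $\pi/4\Omega$, and then shift the Raman phase by $\pm\pi/2$. The shift rotates all spins about ${\bf e}_1$, and one of the two signs gives $\theta=\pi/4$. During the first pulse, the interaction changes ${\bf f}$ only by $O(\lambda)$, so Eq.~(\ref{main}) applies.

Since $\theta=\pi/2$ is critical, corrections to Eq.~(\ref{main}) can change the fate of the polarized gas at much later times. We can settle this for strong driving. Let $\rho(\epsilon)=\rho_1(\epsilon/D)/D$, with $\rho_1$ even and nonincreasing on $(0,\infty)$, as for a thermal gas driven at the center of its Doppler profile. Take ${\bf s}(\epsilon,0)={\bf e}_1$, fix $\kappa=\lambda\Omega/D^2>0$, and let $\Omega/D\to\infty$ at fixed $\tau=tD^2/\Omega$. The contrast $|S_+|$ then converges to a function $\mathcal C(\tau)$, and
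\begin{equation}
\limsup_{\tau\to\infty}\mathcal C(\tau)\ge\frac{{\rm Im}\,u_0}{\kappa}>0\quad\text{for every }\kappa>0. \label{strong}
\end{equation}
Here $u_0$ is the unique solution in the upper half plane of
\begin{equation}
G(u)\equiv\int\frac{\rho_1(x)\,dx}{u-x^2/2}=-\frac i\kappa . \label{root}
\end{equation}
The bound tends to one for large $\kappa$. For small $\kappa$ and a Gaussian of unit variance it behaves as $4\pi\kappa^2$. Thus, in contrast to Refs.~\cite{Radic,Smale}, there is no critical interaction. The root rule of Refs.~\cite{YTA,YDGF} suggests that Eqs.~(\ref{persist}) and (\ref{strong}) are equalities, but we prove only the lower bounds.

These results are theorems about Eq.~(\ref{eom}), which omits collisions and trap motion. In each of them the long-time limit is taken last, so we do not claim infinite lifetimes at fixed $\lambda$ and $\Omega$. The range of applicability can be estimated as follows. A cold polarized gas has $\rho_0\simeq3m/8k_{\rm r}k_{\rm F}$, and hence
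\begin{equation}
\Gamma\simeq\frac{\Omega}{8E_{\rm r}}\,(k_{\rm F}a_{\rm s})^2E_{\rm F},
\end{equation}
where $E_{\rm r}$ and $E_{\rm F}$ are the recoil and Fermi energies. The values $k_{\rm F}=1.35k_{\rm r}$, $a_{\rm s}=169a_0$ and $\Omega=1.52E_{\rm r}$ of Ref.~\cite{Wang} give $1/\Gamma\approx6$ ms, about seventy Rabi periods. This is consistent with the absence of visible interaction effects in that experiment. The collision rate is of order $(k_{\rm F}a_{\rm s})^2E_{\rm F}$, so the new regime requires $\Omega\gg E_{\rm r}$. A box trap and a small angle between the Raman beams, which lowers $E_{\rm r}$, should make it accessible.

In summary, we have solved the late-time spin dynamics of a weakly interacting, Raman-driven Fermi gas in the collisionless mean-field description. The interaction is a singular perturbation at every Raman coupling. It changes the dephasing law, polarizes the resonant atoms, and can prevent dephasing without any threshold. The beat period and the width of the semicircle measure the exchange field directly.

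{\bf Methods.}

{\it Dispersive estimates.} Put ${\bf W}=\lambda{\bf S}-{\bf b}$, so that $|{\bf W}|\le2\lambda$ and $\partial_t{\bf s}={\bf s}\times(E\tilde{\bf e}+{\bf W})$. We work on a time interval where $\int_0^t|{\bf W}|\le M$. Constants $C$ are independent of $\lambda$, $t$ and $M$, while $C_M$ may depend on $M$. We write $\langle t\rangle=1+|t|$.

The free precession is $\sum_{\sigma=0,\pm1}P_\sigma e^{-i\sigma Et}$, where the projectors $P_\sigma$ are smooth in $\tilde\epsilon$ and $P_0$ projects on $\tilde{\bf e}$. Let $\mathcal W_j{\bf v}={\bf v}\times{\bf W}(t_j)$, and let $a(\tilde\epsilon)$ be a smooth matrix weight with polynomially bounded derivatives. The Dyson series of $\int\rho\,a\,{\bf s}\,d\epsilon$ is the sum over $N$ and $\sigma_0,\dots,\sigma_N$ of
\begin{equation}
\int\limits_{0<t_1<\dots<t_N<t}\!\!\!d^Nt\int d\epsilon\;aP_{\sigma_N}\mathcal W_N\cdots\mathcal W_1P_{\sigma_0}{\bf f}\,e^{-iE\Theta}.
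\end{equation}
Here $\Theta=\sum_{j=0}^N\sigma_j(t_{j+1}-t_j)$, with $t_0=0$ and $t_{N+1}=t$.

The only critical point of $E$ is the nondegenerate minimum at $\tilde\epsilon=0$. By van der Corput's lemma \cite{Stein} and integration by parts, the $\epsilon$ integral is at most $C^{N+1}\prod_j|{\bf W}(t_j)|$ times

(a) $\langle\Theta\rangle^{-1/2}$ in general;

(b) $\langle\Theta\rangle^{-3/2}$ if $a(0)=0$;

(c) $\min(|\Theta|^{-1/2},\eta^{-3}\Theta^{-2})$ if a factor $1-\chi(\tilde\epsilon/\eta)$ with $\eta\le1$ is inserted.

Call $t_j$ a turning time if $\sigma_{j-1}\ne\sigma_j$. In that case $|\partial\Theta/\partial t_j|\ge1$. Because $P_0\mathcal W_jP_0=0$, a term without turning times is either the static term $\int aP_0{\bf f}\,d\epsilon$ or has $\Theta=\pm t$. In all other terms we integrate over a turning time first. The remaining times give at most $M^{N-1}/(N-1)!$, so the series converges.

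Splitting at $|\Theta|=1/\lambda$ gives $\int|{\bf W}(t_j)|\langle\Theta\rangle^{-1/2}dt_j\le C_M\sqrt\lambda$. The static term of ${\bf S}$ is ${\bf b}/\lambda+O(\lambda)$. Therefore (a) implies
\begin{equation}
|{\bf W}(t)|\le C_M\lambda^{3/2}\qquad(t\ge1/\lambda). \label{Wsmall}
\end{equation}
For $a(0)=0$ we claim that
\begin{equation}
\Big|\int a\,(\rho\,{\bf s}-P_0{\bf f})\,d\epsilon\Big|\le C\big(\lambda+\langle t\rangle^{-3/2}\big)+C_M\lambda^{3/2}. \label{reg}
\end{equation}
For $t\le3/\lambda$ this follows from (b), because then $\int_0^t|{\bf W}|\le6$. For $t>3/\lambda$, terms with $\Theta=\pm t$ contribute $C_M\lambda^{3/2}$. The other terms are classified by their last turning time $t_j$. If $t_j>1/\lambda$, then (b) and Eq.~(\ref{Wsmall}) give $C_M\lambda^{3/2}$. If $t_j\le1/\lambda$ and $\sigma_N\ne0$, then $|\Theta|\ge t-2t_j\ge1/\lambda$, with the same result. If $t_j\le1/\lambda$ and $\sigma_N=0$, then $j=N$, all times are below $1/\lambda$, and the contribution is $C\lambda$. This proves the claim.

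We have $W_+=\lambda Z+U$, where
\begin{equation}
U=\lambda\int\rho\,({\bf s}\cdot\tilde{\bf e})\,\tilde e_1\,d\epsilon-b_1 .
\end{equation}
The weight $\tilde e_1$ vanishes at resonance, so Eq.~(\ref{reg}) bounds $U$. To bound $W_3$ we use conservation of the energy $\int\rho\,{\bf s}\cdot{\bf h}\,d\epsilon+\lambda|{\bf S}|^2/2$. It gives
\begin{equation}
\int\rho\,(\tilde\epsilon s_1+\tilde\Omega s_3)\,d\epsilon=\int E\,\tilde{\bf e}\cdot P_0{\bf f}\,d\epsilon+O(\lambda),
\end{equation}
and Eq.~(\ref{reg}) applies to the term $\tilde\epsilon s_1$. Hence $|U|+|W_3|\le C\lambda(\lambda+\langle t\rangle^{-3/2})+C_M\lambda^{5/2}$. For $t\le\tau_0/\Gamma$ it follows that
\begin{equation}
\int_0^t(|U|+|W_3|)\,dt'\le C_1(1+\tau_0)+o(1), \label{slow}
\end{equation}
where $C_1$ is independent of $M$, and $o(1)\to0$ as $\lambda\to0$ at fixed $M$ and $\tau_0$.

Finally, let $Z^{\rm out}$ be the part of $Z$ weighted by $1-\chi(\tilde\epsilon/\Lambda\epsilon_0)$. All its terms have $\sigma_N=\pm1$, so $|\partial\Theta/\partial t|=1$. The bound (c) has integral $C/\eta$ over $\Theta$. Integrating over $t$ first, with $\eta=\Lambda\epsilon_0$, we obtain
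\begin{equation}
\lambda\int_0^t|Z^{\rm out}|\,dt'\le C_M/\Lambda . \label{out}
\end{equation}

{\it The weak-coupling limit.} Let $\tau_\lambda\le\tau_0$ be the largest scaled time with $\int_0^{\tau_\lambda/\Gamma}|{\bf W}|\le M$, and fix $\Lambda$. For $|k|\le2\Lambda$, rotate the spin at $\tilde\epsilon=\epsilon_0k$ about ${\bf e}_2$ through the angle $O(\lambda)$ that takes $\tilde{\bf e}$ to ${\bf e}_3$. Then multiply its $+$ component by $e^{i\varphi}$, and call the result ${\bf v}_\lambda(k,\tau)$.

The first rotation changes ${\bf W}$ by $O(\lambda|{\bf W}|)$, which has time integral $O(\lambda M)$. The second removes $\dot\varphi=\tilde\Omega+W_3$ from the longitudinal field, and $(E-\tilde\Omega)/\Gamma\to k^2$. The transverse field becomes $\Gamma\Delta_\lambda+e^{i\varphi}U$. Now $|U|\le2\lambda$ and $|\dot U|\le\lambda|{\bf W}|$, while ${\bf v}_\lambda$ and $\int W_3$ have bounded total variation. One integration by parts against $e^{i\tilde\Omega t}$ therefore shows that $e^{i\varphi}U$ contributes $O(\lambda)$. Thus ${\bf v}_\lambda$ satisfies the integral form of the first line of Eq.~(\ref{res}), with $\Delta_\lambda$ in place of $\Delta$, up to a uniform error $o(1)$.

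Since $\lambda\rho_0\epsilon_0/\Gamma=1/\pi$, Eq.~(\ref{out}) gives
\begin{equation}
\Big\|\Delta_\lambda-\frac1\pi\int\chi(k/\Lambda)\,v_{\lambda,+}\,dk\Big\|_{L^1(0,\tau_\lambda)}\le\frac{C_M}\Lambda+o(1).
\end{equation}
At fixed $\Lambda$, the $k$ integral is bounded and has bounded variation in $\tau$, uniformly in $\lambda$. By Helly's theorem, every sequence $\lambda\to0$ has a subsequence along which $\tau_\lambda\to\tau_*$ and $\Delta_\lambda$, cut off at $\tau_\lambda$, converges in $L^1$. By Gronwall's inequality the spins converge too. The limit solves Eq.~(\ref{res}) on $(0,\tau_*)$.

We show below that any such solution is given by Eq.~(\ref{GL}), which defines a locally integrable $\Delta$ on $[0,\infty)$. Choose $M=\int_0^{\tau_0}|\Delta|+C_1(1+\tau_0)+1$. Equation (\ref{slow}) then gives $\int_0^{\tau_\lambda/\Gamma}|{\bf W}|\le M-1+o(1)$. Hence $\tau_\lambda=\tau_0$ for small $\lambda$. This proves Eq.~(\ref{main}), the convergence of the polarization, and global existence for Eq.~(\ref{res}).

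{\it Solving the resonant model.} We combine the Lax vector of Refs.~\cite{YTA,YDGF} with the Gelfand-Levitan method for the Zakharov-Shabat problem \cite{ZS,Sakh}. For a solution with $\Delta\in L^1$ and for $u\notin[0,\infty)$, set
\begin{equation}
{\bf L}(u,\tau)={\bf e}_3+\frac1\pi\int\frac{{\bf v}(k,\tau)}{u-k^2}\,dk .
\end{equation}
Differentiating with the cutoff in place and then removing it gives $\partial_\tau{\bf L}={\bf L}\times(u{\bf e}_3+\boldsymbol\Delta)$. Since ${\bf L}(u,0)={\bf e}_3-\boldsymbol\nu/q$, the conserved square is
\begin{equation}
\ell^2={\bf L}\cdot{\bf L}=(q-e^{i\theta})(q-e^{-i\theta})/q^2 . \label{ell}
\end{equation}
Also $|{\bf L}-{\bf e}_3|\le C({\rm Im}\,u)^{-1/2}$ at all times. For large ${\rm Im}\,u$ take $\ell\approx1$. The function $w=L_+/(L_3+\ell)$ is then analytic and small, and $w(u,0)=w_0(u)$. From $L_+L_-=\ell^2-L_3^2$ we get $\ell=L_3+wL_-$ and
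\begin{equation}
\partial_\tau w=-iuw+\tfrac i2(\Delta-\bar\Delta w^2). \label{ric}
\end{equation}
Consequently $X=\exp(\frac i2\int_0^\tau\bar\Delta w\,d\tau')$ and $Y=wX$ are bounded for large ${\rm Im}\,u$. They solve
\begin{equation}
\partial_\tau X=\tfrac i2\bar\Delta Y,\qquad \partial_\tau Y=-iuY+\tfrac i2\Delta X, \label{ZSeq}
\end{equation}
with initial value $(1,w_0)$.

Let $(A,B)$ be the solution with initial value $(1,0)$. Picard iteration gives $A=1+\int_0^\tau\alpha(\tau,t)e^{-iut}dt$ and $B=\int_0^\tau\beta(\tau,t)e^{-iut}dt$. The kernels are integrable and satisfy
\begin{equation}
\beta(\tau,t)=\tfrac i2\Delta(\tau-t)+\tfrac i2\!\int_0^t\!\Delta(\tau-t')\,\alpha(\tau-t',t-t')\,dt'. \label{pic}
\end{equation}
With $A^\sharp(u)=\overline{A(\bar u)}$, the solution with initial value $(0,1)$ is $e^{-iu\tau}(-B^\sharp,A^\sharp)$. Thus
\begin{equation}
X=A-w_0e^{-iu\tau}B^\sharp,\qquad Y=B+w_0e^{-iu\tau}A^\sharp . \label{XY}
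\end{equation}
In each expression, the part made of $e^{-iut}$ with $0<t<\tau$ is entire. It is bounded in every half plane ${\rm Im}\,u\le c$, and also for large ${\rm Im}\,u$ because $X$ and $Y$ are. By Liouville's theorem it vanishes. This gives $\alpha=K\bar\beta$ and $\beta+\mu(\tau-\cdot)+K\bar\alpha=0$. The kernel of $K$ is symmetric, so $\bar\alpha=K^\dagger\beta$, which yields the first part of Eq.~(\ref{GL}).

For large $|q|$, $w_0$ is a convergent series in $1/q$, so $\sqrt t\,\mu(t)$ is continuous on $[0,\infty)$. By Young's inequality, $K$ and $K^\dagger$ map $L^1\to L^{3/2}\to L^3\to C^0$. Hence $\beta'=\beta+\mu(\tau-\cdot)$ is continuous, and it solves $(1+KK^\dagger)\beta'=KK^\dagger\mu(\tau-\cdot)$. Since $1+KK^\dagger\ge1$ on $L^2$, this equation has exactly one solution for every $\tau$. The same mapping properties bound $\beta'$ in $C^0$ and $\alpha$ in $L^3$, uniformly for $\tau\le\tau_0$.

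Now average Eq.~(\ref{pic}) over $0<t<\eta$. At a Lebesgue point $\tau$ of $\Delta$, the last term is $O(\eta^{2/3})$, so $\Delta(\tau)=-2i\beta(\tau,0)$. This proves Eq.~(\ref{GL}) and uniqueness. It also shows that $\Delta-2i\mu$ is locally bounded, which gives local integrability and the short-time law.

{\it Decay for $\theta\ge\pi/2$.} Let $\mathcal A$ be the algebra of functions $g(u)=c+\int\hat g(t)e^{iut}dt$ on the real axis with finite norm $\|g\|=\|g\|_1+\sup|t|^{3/2}|\hat g(t)|$, where $\|g\|_1=|c|+\int|\hat g|$. We have $w_0\in\mathcal A$. For $\theta=\pi/2$ this follows from Eq.~(\ref{mu}). For $\theta>\pi/2$, $w_0$ is analytic in $q$ on the closed right half plane, so its only singularity at real $u$ is a square root at $u=0$.

The inequality $\|g^2\|\le C\|g\|\,\|g\|_1$, applied to powers of $g$, shows that the spectral radius in $\mathcal A$ equals that in the Wiener algebra, namely $\sup|g|$ \cite{Brand}. Thus $\ln(1+|w_0|^2)$, expanded about a large positive constant, is a convergent power series in $\mathcal A$. Let $\ln d$ be its part with $t>0$. Then $d^{\pm1}\in\mathcal A$ and $|d|^2=1+|w_0|^2$. Put $r=w_0\bar d/d$, $x=X/d$ and $y=Y/d$.

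By Eq.~(\ref{XY}) and the vanishing established above, $x-1$ and $y$ have integrable kernels supported on $t>0$. For real $u$, $e^{-iu\tau}(-\bar Y,\bar X)$ also solves Eq.~(\ref{ZSeq}). Comparing initial values gives
\begin{equation}
\bar d\,(A,B)=(x,y)-re^{-iu\tau}(-\bar y,\bar x).
\end{equation}
The left side has no component with $t>0$. Hence, for $t>0$,
\begin{align}
\hat y(t)&=\hat r(\tau+t)+\int_0^\infty\hat r(\tau+t+t')\,\overline{\hat x(t')}\,dt',\nonumber\\
\hat x(t)&=-\int_0^\infty\hat r(\tau+t+t')\,\overline{\hat y(t')}\,dt'.
\end{align}
Because $\int_\tau^\infty|\hat r|=O(\tau^{-1/2})$, these equations give $\int|\hat x|=O(1/\tau)$ and $\hat y(t)=\hat r(\tau+t)+O(\tau^{-5/2})$. By Eq.~(\ref{XY}), $\hat Y$ is continuous for $t\ge0$, and $\hat Y(0)=-\beta(\tau,0)$. The difference $\hat Y-\hat y=\hat d*\hat y$ vanishes as $t\to0$. Therefore
\begin{equation}
\Delta(\tau)=2i\,\hat r(\tau)+O(\tau^{-5/2}), \label{Dr}
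\end{equation}
which proves Eq.~(\ref{decay}).

{\it The polarized gas.} For $\boldsymbol\nu={\bf e}_1$ we compute the tail of $\hat r$ by a method similar to that of Ref.~\cite{CNW}. Consider the closed subalgebra of $\mathcal A$ in which $\hat g(t)=t^{-3/2}[g_0+g_1e^{-it}+o(1)]$ as $t\to+\infty$. Dominated convergence gives the product rule $(gg')_j=g(j)\,g'_j+g_j\,g'(j)$ for $j=0,1$, where $g(j)$ is the value at $u=j$. The chain rule follows for convergent power series.

The functions $\bar w_0$ and $\bar d$ have kernels on $t<0$, so their tail coefficients vanish. With $\mu_j$ the tail coefficients of Eq.~(\ref{mu}), we obtain
\begin{equation}
(\ln d)_j=\frac{\bar w_0(j)\,\mu_j}{|d(j)|^2},\qquad r_j=\frac{\mu_j}{d(j)^2}. \label{rj}
\end{equation}
Here $w_0=q-\sqrt{q^2+1}$. Thus $|w_0|=1$ on $[0,1]$, and $|w_0|^2=e^{-\xi}$ at $2u-1=\pm\cosh\xi$ for $\xi>0$. It follows that $|d(j)|^2=2$, and the Hilbert transform gives
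\begin{align}
\arg d(1)=-\arg d(0)&=-\frac1\pi\int_0^\infty\ln\frac{1+e^{-\xi}}2\,\frac{d\xi}{\sinh\xi}\nonumber\\
&=\frac1\pi\int_0^1\frac{\ln(1+z)}z\,dz=\frac\pi{12},
\end{align}
with $z=\tanh(\xi/2)$. Equations (\ref{mu}), (\ref{Dr}) and (\ref{rj}) now give Eq.~(\ref{tail}).

Since $\Delta\in L^1(0,\infty)$, both $v_3$ and $e^{ik^2\tau}v_+$ converge as $\tau\to\infty$, to even continuous functions of $k$. By the Riemann-Lebesgue lemma $L_\pm\to0$. Conservation of Eq.~(\ref{ell}) then gives
\begin{equation}
1+\frac1\pi\int\frac{v_3(k,\infty)}{u-k^2}\,dk=\sqrt{1-1/u}.
\end{equation}
The imaginary part at $u=k^2+i0$ is Eq.~(\ref{semi}).

{\it Persistence.} We show that a simple zero $u_0$ of $\ell^2$ in the upper half plane forces $\limsup|\Delta|\ge{\rm Im}\,u_0$. Suppose instead that $|\Delta|\le\gamma<{\rm Im}\,u_0$ for almost all $\tau\ge\tau_1$. For ${\rm Im}\,u>\gamma$, Eq.~(\ref{ric}) gives
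\begin{equation}
\partial_\tau|w|^2\ge2\,{\rm Im}\,u\,|w|^2-\gamma|w|(1+|w|^2),
\end{equation}
which is positive near $|w|=1$. Backward evolution over unit time therefore maps the closed unit disk holomorphically into a smaller disk, locally uniformly in $u$. It is a strict contraction in the hyperbolic metric.

Hence exactly one solution stays in the disk for all $\tau\ge\tau_1$. As a locally uniform limit of backward iterates, it is analytic for ${\rm Im}\,u>\gamma$. For large ${\rm Im}\,u$ it must equal the function $w$ built from ${\bf L}$. Then $\ell=L_3+wL_-$ continues analytically to ${\rm Im}\,u>\gamma$, which is impossible because $\ell^2$ has a simple zero there.

For $\theta<\pi/2$, Eq.~(\ref{ell}) has the simple zero $u_0=-e^{-2i\theta}$, with ${\rm Im}\,u_0=\sin2\theta$. This proves Eq.~(\ref{persist}).

{\it Strong driving.} Put $x=\epsilon/D$. Rotate each spin so that ${\bf e}$ goes to ${\bf e}_3$, and pass to the frame rotating at $\Omega+\lambda S_3$. The first rotation angle is at most $|x|D/\Omega$. In the time $\tau=tD^2/\Omega$, Eq.~(\ref{eom}) becomes
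\begin{equation}
\partial_\tau{\bf v}={\bf v}\times\Big(\frac{x^2}2{\bf e}_3+\boldsymbol\Delta\Big),\quad \Delta=\kappa\int\rho_1v_+\,dx,
\end{equation}
up to errors $O[(1+x^4)D/\Omega]$ in the equation and in the initial value ${\bf e}_1$. Gronwall's inequality in $L^1(\rho_1dx)$ shows that $|S_+|$ differs from $\mathcal C=|\Delta|/\kappa$ by at most $Ce^{C\tau}D/\Omega$. The vector ${\bf L}={\bf e}_3+\kappa\int\rho_1{\bf v}\,dx/(u-x^2/2)$ obeys the same equation as before, now with $\ell^2=1+\kappa^2G^2$. By the persistence argument, it remains to show that Eq.~(\ref{root}) has exactly one simple root.

Write $G(z^2/2)=2F(z)/z$, with $F(z)=\int\rho_1\,dx/(z-x)$. For real $z>0$,
\begin{equation}
{\rm Re}\,F(z)=\int_0^\infty\frac{\rho_1(z-x)-\rho_1(z+x)}x\,dx>0 .
\end{equation}
The function $1/G$ is analytic in the upper half plane, continuous up to the real axis, and equal to $u+O(1)$ at infinity. It is negative for $u<0$, vanishes at $u=0$, and has positive real part for $u>0$. Along the real axis, the argument of $1/G-i\kappa$ therefore goes from $-\pi$ through $-\pi/2$ to $0$. The arc at infinity adds $\pi$, so there is exactly one zero, and it is simple. This proves Eq.~(\ref{strong}).

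For large $\kappa$ the root is $u_0=i\kappa+O(1)$. For small $\kappa$ we solve $z=2i\kappa F(z)$, using $F(z)=-i\pi\rho_1(0)+cz+O(z^2)$ with $c=\int[\rho_1(0)-\rho_1(x)]\,dx/x^2$. This gives ${\rm Im}\,u_0/\kappa\simeq8\pi^2\rho_1(0)^2c\,\kappa^2$, which is $4\pi\kappa^2$ for the unit Gaussian.

\end{document}
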